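\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\p}{\partial}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-uniqueness for the compressible Navier-Stokes equations]
{Non-uniqueness and non-existence for the compressible Navier-Stokes equations in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the barotropic Navier-Stokes equations in $\R^d$, $d\ge2$, with initial density and velocity in the critical space $(1+\dot B^{d/p}_{p,1})\times\dot B^{d/p-1}_{p,1}$, away from vacuum. For $2d<p<\infty$, every datum has infinitely many solutions with velocity in $C_TB^{d/p-1}_{p,1}\cap L^1_TB^{d/p+1}_{p,1}$, and norm inflation occurs even from the rest state itself. For $p=2d$, uniqueness holds, but a generic datum has no solution. If the momentum is prescribed instead of the velocity, the problem is locally well-posed for every finite $p>1$. We also prove generic non-existence for heat-conductive flows when $3\le d\le p<\infty$.
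\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$ and the velocity $u$ of a viscous barotropic fluid in $\R^d$, $d\ge2$, satisfy
\begin{equation}\label{bNS}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\p_t(\rho u)+\dv(\rho u\otimes u)-\cA u+\nabla P=0 .
\end{aligned}\right.
\end{equation}
Here $P=P(\rho)$ is smooth on $(0,\infty)$, and
\[
\cA u=\dv\mathbb T(Du),\qquad \mathbb T(M)=\mu(M+M^\top)+\lambda(\operatorname{tr}M)I,
\]
with $\mu>0$ and $\nu:=\lambda+2\mu>0$. The density at infinity is normalized to $1$. For a heat-conductive ideal gas with temperature $\theta$, one takes $P=R\rho\theta$ in \eqref{bNS} and adds the energy balance
\begin{equation}\label{energy}
\p_t\cE+\dv\big((\cE+P)u-\mathbb T(Du)u\big)=\kappa\Delta\theta,\qquad
\cE=\rho\big(c_V\theta+\tfrac12|u|^2\big),
\end{equation}
where $R,c_V,\kappa>0$. Throughout the paper we write
\[
s=\frac dp-1,\qquad a=\rho-1 .
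\]
The norm of $(a,u,\theta)$ in $\dot B^{d/p}_{p,1}\times\dot B^{s}_{p,1}\times\dot B^{s-1}_{p,1}$ is invariant under the parabolic scaling. We call $\rho_0=1+a_0$ \emph{admissible} if $a_0\in\dot B^{d/p}_{p,1}$ and $\inf\rho_0>0$.

The theory in these critical spaces goes back to Danchin \cite{D00}. For $1<p<2d$, the system \eqref{bNS} has a unique local solution for each admissible $\rho_0$ and each $u_0\in\dot B^s_{p,1}$ \cite{CMZ10,D14}, and it depends continuously on the data \cite{GYZ}. Chikami-Danchin \cite{CD} solved the heat-conductive system for $1<p<d$, $d\ge3$. In the opposite direction, Chen-Miao-Zhang \cite{CMZ} proved for $d=3$ that arbitrarily small data can produce norm inflation, when $p>6$ for \eqref{bNS} and when $p>3$ for the heat-conductive system. The solution map is also discontinuous at the endpoints. This is due to Iwabuchi-Ogawa \cite{IO} for \eqref{bNS} with $p=2d$ (see also Chen-Wan \cite{CW}), and to Aoki-Iwabuchi \cite{AI} for the heat-conductive system with $p=d=3$.

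These negative results concern continuous dependence. They do not tell whether solutions exist, or are unique, for $p\ge2d$. To state our answers we introduce three classes of pairs $(\rho,u)$. In each of them $a\in C([0,T];\dot B^{d/p}_{p,1})$ and $\inf\rho>0$, while
\begin{align*}
\dot E_p(T):&\quad u\in C([0,T];\dot B^s_{p,1})\cap L^1_T\dot B^{s+2}_{p,1},\\
E_p(T):&\quad u\in C([0,T];B^s_{p,1})\cap L^1_TB^{s+2}_{p,1},\\
\cG_p(T):&\quad u\in L^2_TB^{s+1}_{p,1}\cap L^1_TB^{s+2}_{p,1}.
\end{align*}
The first is the class of the well-posedness theory, and the second is its nonhomogeneous version. For $p>d$ we have $\dot B^s_{p,1}\hookrightarrow B^s_{p,1}$ and $\dot E_p(T)\subset E_p(T)\subset\cG_p(T)$. A \emph{solution} satisfies the equations in $\mathcal D'((0,T)\times\R^d)$. As in \cite{CMZ}, its initial datum is $(\rho,u)|_{t=0}$ unless we say otherwise.

\begin{Theorem}\label{thm:main}
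Let $2d<p<\infty$, let $\rho_0$ be admissible and let $u_0\in B^s_{p,1}$. Denote by $\Sigma(T)$ the set of solutions of \eqref{bNS} in $E_p(T)$ with initial datum $(\rho_0,u_0)$.
\begin{itemize}
\item[(i)] $\Sigma(T)$ is infinite for some $T>0$.
\item[(ii)] Every solution $(\rho^*,u^*)\in\cG_p(T)$ with $\rho^*(0)=\rho_0$ is a limit of elements of $\Sigma(T)$ in the norm of $L^\infty_T\dot B^{d/p}_{p,1}\times L^1_TB^{s+2}_{p,1}$.
\item[(iii)] For every $\delta>0$ there are $0<t<T<\delta$ and $(\rho,u)\in\Sigma(T)$ with $\|u(t)\|_{B^s_{p,1}}>1/\delta$.
\end{itemize}
If $u_0\in\dot B^s_{p,1}$ and $a_0\in L^2$, all three assertions hold with $\dot E_p(T)$ in place of $E_p(T)$.
\end{Theorem}

The range $p>2d$ is sharp. At the endpoint it is existence that fails.

\begin{Theorem}\label{thm:end}
If $d<p\le2d$, then \eqref{bNS} has at most one solution in $E_p(T)$ with a given datum $(\rho_0,u_0)$. If $p=2d$, the pairs $(a_0,u_0)$ for which there is a solution in $E_p(T)$ for some $T>0$ form a meager subset of $\dot B^{1/2}_{2d,1}\times\dot B^{-1/2}_{2d,1}$.
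\end{Theorem}

Both phenomena disappear when the momentum is prescribed.

\begin{Theorem}\label{thm:cons}
Let $d<p<\infty$, and let $\mathbb B$ be $B^s_{p,1}$ or $\dot B^s_{p,1}$. Every solution of \eqref{bNS} in $\cG_p(T)$ has $\rho u\in C([0,T];B^s_{p,1})$. For each admissible $\rho_0$ and each $m_0\in\mathbb B$, there are $T>0$ and a unique solution in $\cG_p(T)$ with
\[
(\rho,\rho u)|_{t=0}=(\rho_0,m_0).
\]
If this solution exists on $[0,T]$, so do the solutions with nearby data, and $(a_0,m_0)\mapsto(a,\rho u,u)$ is continuous from $\dot B^{d/p}_{p,1}\times\mathbb B$ to
$C([0,T];\dot B^{d/p}_{p,1}\times\mathbb B)\times L^1_TB^{s+2}_{p,1}$.
\end{Theorem}

For heat-conductive flows we obtain non-existence.

\begin{Theorem}\label{thm:heat}
Let $3\le d\le p<\infty$, let $\rho_0$ be admissible and let $\theta_0\in\dot B^{s-1}_{p,1}$. Consider solutions of \eqref{bNS}--\eqref{energy}, with $P=R\rho\theta$, such that
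\[
(\rho,u)\in\dot E_p(T),\qquad \theta\in C([0,T];\dot B^{s-1}_{p,1})\cap L^1_T\dot B^{s+1}_{p,1}.
\]
If $p>d$, require also that $\theta$ be bounded below and that $u\in L^\infty_{\rm loc}((0,T];L^\infty)$. For all $u_0$ outside a meager subset of $\dot B^s_{p,1}$, there is no such solution with datum $(\rho_0,u_0,\theta_0)$, for any $T>0$.
\end{Theorem}

\begin{Remark}
By Theorem \ref{thm:main}, the norm inflation of \cite[Theorem 1.1]{CMZ} occurs in $\dot E_p(T)$ with $\rho_0=1$ and $u_0=0$, so the data need not be perturbed at all. For $1<p<2d$ the change of unknowns $(a,u)\mapsto(a,\rho u)$ is a homeomorphism in the critical space. Hence \cite{D14,GYZ} and Theorem \ref{thm:cons} give local well-posedness in the variables $(\rho,\rho u)$ for all $1<p<\infty$, as for the incompressible equations.
\end{Remark}

\begin{Remark}
The solutions of Theorem \ref{thm:main} have the same initial density and velocity, but different initial momenta. Theorem \ref{thm:cons} shows that this is unavoidable. In particular, the nontrivial solutions issued from rest have unbounded kinetic energy as $t\to0$. Recently Huang-Zhou \cite{HZ} and Li-Qu-Zhang \cite{LQZ} used convex integration to construct distinct periodic weak solutions with the same initial momentum. Their classes do not control $\nabla u$ in $L^1_TL^\infty$, and their results and ours do not contain one another.
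\end{Remark}

\begin{Remark}
The condition $a_0\in L^2$ serves only to control the frequencies near zero. We do not know whether it can be removed from the last sentence of Theorem \ref{thm:main}. The rest-state solutions lie in the spaces with $p=\infty$ by embedding, but we do not treat general data for $p=\infty$.
\end{Remark}

Let us describe the mechanism. The velocity is $\rho u-au$. A suitable wave of frequency $N$ and amplitude $N^{1/2}$ is small in $\dot B^s_{p,1}$ when $p>2d$. It creates density oscillations of size $N^{-1/2}$, and so contributes to $-au$ a low-frequency term
\[
\big(e^{-\mu N^2t}-e^{-(\mu+\nu)N^2t}\big)\psi(x),
\]
where we can choose $\psi$. This is a high-high interaction of the kind found in \cite{CMZ}. It vanishes at $t=0$ for a single wave. Along the frequencies $N_k=(1+\nu/\mu)^{k/2}$, however, the time profiles telescope, and their sum tends to $1$ as $t\to0$. Infinitely many waves can therefore change $u(0)$ at will while hardly changing the momentum. Random signs keep the waves from resonating with a rough $\rho_0$.

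The use of an infinite cascade of frequencies to break uniqueness in a critical space is inspired by Coiculescu-Palasek \cite{CP} in the incompressible case; see also \cite{CLY,F}. For Theorem \ref{thm:cons} we combine Danchin's Lagrangian method \cite{D14} with a semigroup approach to maximal $L^1$ regularity for rough densities, which is due to Xu \cite{X}. The momentum was used for the low frequencies, with $p<2d$, in \cite{GSY,CG}.

\section{Some tools of Littlewood-Paley and semigroup theory}

\subsection{Estimates in Besov spaces}
We follow \cite{BCD} for the dyadic blocks $\dot\Delta_j$ ($j\in\mathbb Z$) and $\Delta_j$ ($j\ge-1$), the Besov spaces and the Chemin-Lerner spaces $\widetilde L^\infty_T\dot B^\sigma_{q,1}$. Let $d<p<\infty$. For $j\le0$, Bernstein's inequality gives
\[
2^{js}\|\dot\Delta_jf\|_{L^p}\le C\min\big(2^{js}\|f\|_{B^s_{p,1}},\,2^{j(2d/3-1)}\|f\|_{L^{3/2}}\big).
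\]
Summing, we get
\begin{equation}\label{low}
\|f\|_{\dot B^s_{p,1}}\le C\|f\|_{B^s_{p,1}}+C\|f\|_{B^s_{p,1}}^{\vartheta}\|f\|_{L^{3/2}}^{1-\vartheta},
\qquad \vartheta=\frac{2d/3-1}{2d/3-d/p}\ge\frac14 .
\end{equation}
In particular $L^{3/2}\cap L^p\hookrightarrow\dot B^s_{p,1}$, and $C_c^\infty$ is a dense subspace of $\dot B^s_{p,1}$.

For $g\ge0$ on $(0,T)$, let $|g|_T=\int_0^Tg\,dt+\operatorname{ess\,sup}_{0<t<T}tg(t)$. We set
\[
\|f\|_{\cW^\sigma_q(T)}=\sum_{j\ge-1}2^{j\sigma}\big|\,\|\Delta_jf\|_{L^q}\big|_T .
\]
This norm controls both $\|f\|_{L^1_TB^\sigma_{q,1}}$ and $t\|f(t)\|_{B^\sigma_{q,1}}$.

For $0<\sigma\le1$, write $M^\sigma=\dot B^\sigma_{d/\sigma,1}$. These spaces consist of continuous functions vanishing at infinity, and $M^{\sigma'}\hookrightarrow M^\sigma$ for $\sigma\le\sigma'$. The spaces $M^\sigma$ and $\widetilde L^\infty_TM^\sigma$ are algebras. Smooth functions vanishing at the origin act on them, and the action is Lipschitz on bounded sets \cite[Chapter 2]{BCD}.

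\begin{Lemma}\label{lem:prod}
Let $0<\sigma\le1$ and $1<q\le d/\sigma$. Then
\[
\|fg\|_{B^\sigma_{q,1}}\le C\|f\|_{M^\sigma}\|g\|_{B^\sigma_{q,1}},\qquad
\|fg\|_{\cW^\sigma_q(T)}\le C\|f\|_{\widetilde L^\infty_TM^\sigma}\|g\|_{\cW^\sigma_q(T)},
\]
and $\cW^\sigma_q(T)$ may be replaced by $L^1_TB^\sigma_{q,1}$. For $d\le p<\infty$, the product is continuous from $\dot B^{d/p}_{p,1}\times B^{-d/p}_{p,\infty}$ to $B^{-d/p}_{p,\infty}$.
\end{Lemma}

\begin{proof}
In the nonhomogeneous Bony decomposition, $T_fg$ and $R(f,g)$ are bounded by $C\|f\|_{L^\infty}\|g\|_{B^\sigma_{q,1}}$ because $\sigma>0$. For $T_gf$ we use H\"older's and Bernstein's inequalities:
\[
\|\Delta_ig\,\Delta_jf\|_{L^q}\le C2^{i\sigma}\|\Delta_ig\|_{L^q}\|\Delta_jf\|_{L^{d/\sigma}},\qquad i\le j-2 .
\]
The time norms may be taken on each block before summing. The last assertion is dual to the first inequality with $\sigma=d/p$ and $q=p'$.
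\end{proof}

Let $X$ be a $C^1$ diffeomorphism of $\R^d$ with $DX$ and $(DX)^{-1}$ bounded and $J=\det DX>0$. The push-forward $X_\#f=(f/J)\circ X^{-1}$ is the transpose of composition with $X$.

\begin{Lemma}\label{lem:flow}
Composition with $X^{\pm1}$ is bounded on $\dot B^\sigma_{q,1}$ and $B^\sigma_{q,1}$ for $0<\sigma<1$, $1<q\le d/\sigma$. The map $X_\#$ is bounded on $\dot B^s_{p,1}$ and $B^s_{p,1}$ for $d<p<\infty$. These operators are strongly continuous with respect to the uniform convergence of $X$ and $DX$.
\end{Lemma}

\begin{proof}
Composition is bounded on $L^q$ and $\dot W^{1,q}$. By duality, $X_\#$ is bounded on $L^p$ and $\dot W^{-1,p}$. The same holds in the nonhomogeneous spaces, and we interpolate. The norms depend only on the Lipschitz constants of $X^{\pm1}$, so strong continuity need only be checked on $C_c^\infty$. There the compositions converge in $C^1$ and the push-forwards converge uniformly, with supports in a fixed ball.
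\end{proof}

\subsection{The Lam\'e system with variable density}
Fix an admissible $\rho_0$ and $1<q<\infty$. The symbol of $-\rho_0^{-1}\cA$ is symmetric and positive definite, and its coefficients are continuous with a limit at infinity. The $L^q$ theory of parameter-elliptic systems \cite[Theorem 5.7]{DHP} then gives $z_0\ge1$ such that $z\rho_0-\cA:W^{2,q}\to L^q$ has an inverse $R_z$ for $|z|\ge z_0$, $|\arg z|\le3\pi/4$, with
\begin{equation}\label{res}
\|R_z\|_{L^q\to W^{k,q}}\le C|z|^{k/2-1},\qquad k=0,1,2 .
\end{equation}
The inverses for two values of $q$ agree. Indeed, the difference $v$ of two solutions satisfies $(1-\cA)v=(1-z\rho_0)v$. By repeated Sobolev embedding it belongs to $W^{2,q}$ for the larger exponent, so it vanishes.

Thus $L=\rho_0^{-1}\cA$ generates an analytic semigroup on $L^q$. We put
\[
S(t)m=e^{tL}(m/\rho_0)=\frac1{2\pi i}\int_\Gamma e^{zt}R_zm\,dz,\qquad
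S*f(t)=\int_0^tS(t-\tau)f(\tau)\,d\tau ,
\]
where $\Gamma$ is the usual sectorial contour.

\begin{Lemma}\label{lem:S}
For $0<t\le1$ and $k,l\in\{0,1,2\}$,
\begin{equation}\label{S}
\|S(t)\|_{W^{-l,q}\to W^{k,q}}+t\|\p_tS(t)\|_{W^{-l,q}\to W^{k,q}}\le Ct^{-(k+l)/2}.
\end{equation}
The constant is uniform for densities $\tilde\rho_0$ close to $\rho_0$ in $L^\infty$. The difference of the two operators satisfies \eqref{S} with the extra factor $\|\rho_0-\tilde\rho_0\|_{L^\infty}$.
\end{Lemma}

\begin{proof}
For $l=0$ this follows from \eqref{res} and the contour integral. Since $z\rho_0-\cA$ is its own transpose, so are $R_z$ and $S(t)$. This gives the case $k=0$. The other cases follow from
\[
S(t)=S(t/2)\rho_0S(t/2),\qquad \p_tS(t)=(\p_tS)(t/2)\rho_0S(t/2).
\]
The last assertions follow from a Neumann series, the identity $R_z-\tilde R_z=zR_z(\tilde\rho_0-\rho_0)\tilde R_z$, and \eqref{res} together with its dual.
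\end{proof}

\begin{Proposition}\label{prop:lin}
Let $0<\sigma<2$, $T\le1$, $m\in B^{\sigma-2}_{q,1}$ and $f\in L^1_TB^{\sigma-2}_{q,1}$. Then $v=Sm+S*f$ is the unique solution in $L^1_TB^\sigma_{q,1}$ of
\[
\p_t(\rho_0v)-\cA v=f,\qquad (\rho_0v)|_{t=0}=m,
\]
and
\begin{align}
\|v\|_{L^1_TB^\sigma_{q,1}}&\le C\big(\|m\|_{B^{\sigma-2}_{q,1}}+\|f\|_{L^1_TB^{\sigma-2}_{q,1}}\big),\label{L1}\\
\|v\|_{\cW^\sigma_q(T)}&\le C\big(\|m\|_{B^{\sigma-2}_{q,1}}+\|f\|_{\cW^{\sigma-2}_q(T)}\big).\label{W}
\end{align}
If $\sigma>1$, the right side of \eqref{L1} also bounds $\|v\|_{L^2_TB^{\sigma-1}_{q,1}}$. If $f\in\cW^{\sigma-2}_q(T)$, then $v\in C((0,T];B^\sigma_{q,1})$. Moreover $\|Sm\|_{\cW^\sigma_q(T)}\to0$ as $T\to0$, and for $0<\beta<2-\sigma$ and $t\le1$,
\begin{equation}\label{decay}
\|S(t)m\|_{B^\sigma_{q,1}}+t\|\p_tS(t)m\|_{B^\sigma_{q,1}}+t^{-1}\|Sm\|_{\cW^\sigma_q(t)}
\le Ct^{-(\sigma+\beta)/2}\|m\|_{B^{-\beta}_{q,1}} .
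\end{equation}
\end{Proposition}

\begin{proof}
Use \eqref{S} with $k,l\in\{0,2\}$. It gives
\[
\|\Delta_iS(t)\Delta_jm\|_{L^q}\le CK_{ij}(t)\|\Delta_jm\|_{L^q},\qquad
K_{ij}(t)=\frac1{(1+4^it)(1+4^jt)},
\]
and the same bound for $t\p_tS(t)$. For $0<\sigma<2$,
\[
\sum_i2^{i\sigma}K_{ij}(t)\le\frac{Ct^{-\sigma/2}}{1+4^jt},\qquad
\sum_i2^{i\sigma}\|K_{ij}\|_{L^1(0,\infty)}\le C2^{j(\sigma-2)}.
\]
If $K\ge0$ is decreasing, then
\[
|K|_T\le2\|K\|_{L^1(0,T)},\qquad |K*g|_T\le3\|K\|_{L^1}|g|_T ,
\]
as one sees by splitting the convolution at $t/2$. Summing over $i$ and $j$ gives \eqref{L1}, \eqref{W} and \eqref{decay}. Dominated convergence gives the limit as $T\to0$ and the continuity on $(0,T]$. The $L^2$ bound follows from Minkowski's inequality and
\[
\|t^{-(\sigma-1)/2}(1+4^jt)^{-1}\|_{L^2(0,\infty)}\le C2^{j(\sigma-2)}.
\]
The equation holds for smooth data, and hence in general by density. If $m=0$ and $f=0$, then $W=\int_0^tv\,d\tau$ satisfies $\cA W=\rho_0v\in L^1_TL^q$. So $W$ is a strong solution of $\p_tW=LW$ with $W(0)=0$, and it vanishes.
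\end{proof}

\section{Well-posedness in the conservative variables}

In this section $d<p<\infty$.

\subsection{Reformulation of the equation}
Let $(\rho,u)\in\cG_p(T)$ be a solution. The functions $\mathbb T(Du)$, $\rho u\otimes u$ and $P(\rho)-P(1)$ belong to $L^1_T\dot B^{d/p}_{p,1}$. Hence $\p_t(\rho u)\in L^1_T\dot B^s_{p,1}$. Since $\rho u\in L^2_TL^p$, we get $\rho u\in C([0,T];B^s_{p,1})$. Call its initial value $m_0$.

As $u\in L^1_TC^1_b$, it has a $C^1$ flow $X(t,y)$. Set
\[
v=u\circ X,\qquad \xi=\int_0^tv\,d\tau=X-y,\qquad J=\det DX .
\]
By Lemma \ref{lem:flow}, $Du\circ X\in L^1_TB^{d/p}_{p,1}$. The linear equation $\p_tDX=(Du\circ X)DX$ then shows that $D\xi\in C([0,T];B^{d/p}_{p,1})$. Therefore $v\in L^1_TB^{s+2}_{p,1}$.

We test \eqref{bNS} against $\varphi(t,X^{-1}(t,x))$ with $\varphi\in C_c^\infty$. This is allowed, by mollification, because these functions have a continuous gradient and a time derivative in $L^2_TL^\infty$. We find
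\begin{equation}\label{EL}
\rho=(\rho_0/J)\circ X^{-1},\qquad u=X_\#(Jv),\qquad \rho u=X_\#(\rho_0v),
\end{equation}
and
\begin{equation}\label{Lag}
\p_t(\rho_0v)-\cA v=\dv F(v)-\nabla P(\rho_0),\qquad(\rho_0v)|_{t=0}=m_0,
\end{equation}
where
\[
F(v)=\Big[\mathbb T\big(Dv\,(DX)^{-1}\big)-P(\rho_0/J)I\Big]\operatorname{cof}DX-\mathbb T(Dv)+P(\rho_0)I .
\]
Conversely, let $v\in L^1_TB^{s+2}_{p,1}\cap L^2_TB^{s+1}_{p,1}$ solve \eqref{Lag} with $|D\xi|\le1/2$. Then $X=y+\xi$ is a diffeomorphism. Testing against $\varphi(t,X(t,y))$ and using Lemma \ref{lem:flow}, we see that \eqref{EL} defines a solution in $\cG_p(T)$ with initial momentum $m_0$.

The point of \eqref{Lag} is that it involves no product in a space of negative regularity.

\subsection{The estimate of $F$}
For $|D\xi|\le1/2$ we can write
\[
F(v)=F_1(D\xi)Dv+F_2(a_0,D\xi)D\xi,
\]
with smooth tensor-valued functions $F_1,F_2$ and $F_1(0)=0$. Let $T\le1$ and $\|v\|_{L^1_TB^{s+2}_{p,1}}\le r$, with $r$ small enough to ensure $|D\xi|\le1/2$. Let
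\begin{equation}\label{adm}
0<\sigma\le d/p,\qquad 1<q\le d/\sigma .
\end{equation}
Then
\[
\|D\xi\|_{\widetilde L^\infty_TM^\sigma}\le C\|v\|_{L^1_TB^{1+\sigma}_{d/\sigma,1}}\le Cr,\qquad
\|D\xi\|_{\cW^\sigma_q(T)}\le CT\|v\|_{\cW^{1+\sigma}_q(T)}.
\]
Lemma \ref{lem:prod} now yields
\begin{equation}\label{F}
\begin{aligned}
\|F(v)\|_{\cW^\sigma_q(T)}&\le C\big(\|v\|_{L^1_TB^{1+\sigma}_{d/\sigma,1}}+T\big)\|v\|_{\cW^{1+\sigma}_q(T)}\\
&\le C(r+T)\|v\|_{\cW^{1+\sigma}_q(T)} .
\end{aligned}
\end{equation}
In the same way, if $v_1$ and $v_2$ have norm at most $r$ in $\cW^{s+2}_p(T)$, then
\begin{equation}\label{dF}
\|F(v_1)-F(v_2)\|_{\cW^{s+1}_p(T)}\le C(r+T)\|v_1-v_2\|_{\cW^{s+2}_p(T)} .
\end{equation}
The same estimates hold with the norms $L^1_TB^\sigma_{q,1}$ in place of $\cW^\sigma_q(T)$. Also, $F$ and $\nabla P(\rho_0)$ are locally Lipschitz functions of $a_0\in\dot B^{d/p}_{p,1}$.

\subsection{Proof of Theorem \ref{thm:cons}}

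{\bf Step 1.} Existence. Choose $r$ small, and then $T$ so that
\[
\|Sm_0\|_{\cW^{s+2}_p(T)}+CT\le r/4 .
\]
By \eqref{W}, \eqref{F} and \eqref{dF}, the map
\begin{equation}\label{Picard}
v\longmapsto Sm_0+S*\big(\dv F(v)-\nabla P(\rho_0)\big)
\end{equation}
is a contraction of the ball of radius $r$ in $\cW^{s+2}_p(T)$. By Proposition \ref{prop:lin}, the fixed point solves \eqref{Lag} and lies in $L^2_TB^{s+1}_{p,1}\cap C((0,T];B^{s+2}_{p,1})$. It gives a solution in $\cG_p(T)$.

\smallskip
{\bf Step 2.} Uniqueness. The Lagrangian velocities of two solutions with the same $(\rho_0,m_0)$ are fixed points of \eqref{Picard}, by Proposition \ref{prop:lin}. On a short time interval they are small in $L^1_TB^{s+2}_{p,1}$, so they coincide there by \eqref{L1} and the $L^1$ form of \eqref{dF}. The set of times up to which the solutions agree is thus open. It is closed because $(a,\rho u)$ is continuous.

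\smallskip
{\bf Step 3.} Continuous dependence. By Lemma \ref{lem:S}, the estimates of Proposition \ref{prop:lin} hold for the difference of the operators attached to $\rho_0$ and $\tilde\rho_0$, with the factor $\|\rho_0-\tilde\rho_0\|_{L^\infty}$. Hence $r$ and $T$ can be kept fixed in a neighborhood of $(a_0,m_0)$ in $\dot B^{d/p}_{p,1}\times B^s_{p,1}$, and $v\in\cW^{s+2}_p(T)$ is a Lipschitz function of the data there. So is $\p_t(\rho_0v)\in L^1_T\dot B^s_{p,1}$, by \eqref{Lag}. It follows that
\[
(\rho_0/J-1,\rho_0v)\in C([0,T];\dot B^{d/p}_{p,1}\times\mathbb B)
\]
depends continuously on the data in $\dot B^{d/p}_{p,1}\times\mathbb B$. We return to Eulerian coordinates by \eqref{EL}, the formula $Du=(Dv\,(DX)^{-1})\circ X^{-1}$ and Lemma \ref{lem:flow}.

Finally, let a solution be given on an arbitrary interval $[0,T]$. Its trajectory $(a,\rho u)([0,T])$ is compact. Thus the local theory applies near each point of the trajectory with a common time step, and finitely many steps give the result on $[0,T]$. \qed

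\subsection{Additional regularity}

\begin{Lemma}\label{lem:pers}
Assume \eqref{adm}, and let $m_0$ and $\nabla P(\rho_0)$ belong to $B^{\sigma-1}_{q,1}$ as well. There is $T>0$, locally uniform in $(a_0,m_0)\in\dot B^{d/p}_{p,1}\times B^s_{p,1}$, such that
\[
\|v\|_{\cW^{1+\sigma}_q(t)}\le2\|Sm_0\|_{\cW^{1+\sigma}_q(t)}+Ct\|\nabla P(\rho_0)\|_{B^{\sigma-1}_{q,1}},\qquad t\le T .
\]
\end{Lemma}

\begin{proof}
Decrease $r$ and $T$ in Step 1. By \eqref{W} and \eqref{F}, the iterates $v_n$ of \eqref{Picard} starting from $0$ satisfy, in the norm of $\cW^{1+\sigma}_q(t)$,
\[
\|v_{n+1}\|\le\|Sm_0\|+Ct\|\nabla P(\rho_0)\|_{B^{\sigma-1}_{q,1}}+\tfrac12\|v_n\|.
\]
We conclude by Fatou's lemma.
\end{proof}

Suppose $p>2d$, $a_0\in L^2$ and $0<\sigma<d/(3p)$. Interpolating the dyadic blocks between $L^2$ and $L^p$ gives $a_0\in B^\sigma_{3,1}$. By Lemma \ref{lem:prod}, this implies $\nabla P(\rho_0)\in B^{\sigma-1}_{3,1}$.

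\begin{Lemma}\label{lem:pos}
Every solution in $\cG_p(T)$ has $u\in C((0,T];L^p)$. If $p>2d$, $a_0\in L^2$ and $m_0\in\dot B^s_{p,1}\cap B^{\sigma-1}_{3,1}$ for some $0<\sigma<d/(3p)$, then $u\in C((0,T];\dot B^s_{p,1})$.
\end{Lemma}

\begin{proof}
Cover $[0,T]$ by finitely many overlapping time steps, as in Step 3. The first assertion follows from Step 1.

Under the extra assumptions, Lemma \ref{lem:pers} gives $v\in\cW^{1+\sigma}_3$ on the first step. By \eqref{EL} and Lemmas \ref{lem:prod} and \ref{lem:flow}, $a$ is bounded in $B^\sigma_{3,1}$ there, and $\|u(t)\|_{L^3}\le C/t$. Since $L^3\hookrightarrow B^{\sigma-1}_{3,1}$, the argument can be repeated on each of the following steps. Hence
\[
au\in C((0,T];L^p)\cap L^\infty_{\rm loc}((0,T];L^{3/2}).
\]
By \eqref{low}, $au$ is continuous from $(0,T]$ to $\dot B^s_{p,1}$. So is $u=\rho u-au$, by Theorem \ref{thm:cons}.
\end{proof}

\section{Non-uniqueness for the barotropic Navier-Stokes equations}

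Fix $2d<p<\infty$ and an admissible $\rho_0$. Set
\[
\eta=\frac1{20}\min\Big(\frac dp,\ \frac12-\frac dp\Big),\qquad
Y=B^{-1/2-\eta}_{3/2,1}\cap B^{-1/2-\eta}_{d/\eta,1}.
\]
For $3/2\le q\le d/\eta$ we have $Y\hookrightarrow B^{-1/2-\eta}_{q,1}\hookrightarrow B^{\eta-1}_{q,1}$. Also $Y\hookrightarrow\dot B^s_{p,1}$, because $s\le-1/2-\eta$ and the low frequencies lie in $L^{3/2}$.

\subsection{Reduction to a quadratic problem}
For $m\in Y$ and $0<t\le1$, let
\[
V_m(t)=S(t)m,\qquad \Xi_m(t)=\int_0^tV_m\,d\tau,\qquad \Phi(m)=(1+\dv\Xi_m)V_m .
\]
Apply \eqref{decay} with $\sigma=\eta$ and $\sigma=1+\eta$, and recall that $B^\eta_{d/\eta,1}\hookrightarrow L^\infty$. For $3/2\le q\le\infty$ we get
\begin{equation}\label{V}
\|V_m\|_{L^q}+t\|\p_tV_m\|_{L^q}+t^{1/2}\|DV_m\|_{L^q}+t^{-1/2}\|D\Xi_m\|_{L^q}\le Ct^{-1/4-\eta}\|m\|_Y .
\end{equation}
In particular, for fixed $t>0$, the map $m\mapsto\Phi(m)(t)$ is continuous from $Y$ to $\dot B^s_{p,1}$.

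The bound $\|e^{tL}f-f\|_{L^q}\le C\min(\|f\|_{L^q},t\|f\|_{W^{2,q}})$, applied to the dyadic blocks of $w/\rho_0$, and Lemma \ref{lem:prod} give
\begin{equation}\label{zero}
\|S(t)w-w/\rho_0\|_{L^q}\le Ct^{\eta/2}\|w\|_{W^{1,q}},\qquad q=\tfrac32,\ p .
\end{equation}
Thus $\Phi(m)(t)\to m/\rho_0$ in $\dot B^s_{p,1}$ as $t\to0$ when $m\in C_c^\infty$. The next result shows that $\Phi$ determines the initial velocity for all $m\in Y$.

\begin{Proposition}\label{prop:trace}
Let $m_0\in Y$ and let $v$ solve \eqref{Lag}. Then $Jv-\Phi(m_0)\to0$ in $B^s_{p,1}$ as $t\to0$. If $a_0\in L^2$, the convergence holds in $\dot B^s_{p,1}$.
\end{Proposition}

\begin{proof}
Write $V=V_{m_0}$, $\Xi=\Xi_{m_0}$ and $v=V+Z$. Then
\begin{equation}\label{split}
Jv-\Phi(m_0)=Z+\mathcal R,\qquad \mathcal R=(J-1)Z+(J-1-\dv\Xi)V .
\end{equation}
Let $q$ range over $\{p,d/\eta\}$, and also over the value $3$ if $a_0\in L^2$. In each case $\nabla P(\rho_0)\in B^{\eta-1}_{q,1}$. For small $t$, Lemma \ref{lem:pers} and \eqref{decay} give $\|v\|_{\cW^{1+\eta}_q(t)}\le Ct^{1/4-\eta}$. The first inequality in \eqref{F}, and then \eqref{W}, give
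\begin{equation}\label{Z1}
\|F(v)\|_{\cW^\eta_q(t)}+\|Z\|_{\cW^{1+\eta}_q(t)}\le Ct^{1/2-2\eta}.
\end{equation}
In particular $\|F(v)(t)\|_{L^q}\le Ct^{-1/2-2\eta}$, so \eqref{S} implies
\begin{equation}\label{Z2}
\|Z(t)\|_{L^q}\le C\int_0^t(t-\tau)^{-1/2}(\tau^{-1/2-2\eta}+1)\,d\tau\le Ct^{-2\eta}.
\end{equation}

\smallskip
$\bullet$ {\bf The estimate of $\mathcal R$.} We have $J-1-\dv\Xi=\int_0^t\dv Z\,d\tau+O(|D\xi|^2)$. Therefore
\[
\|J-1\|_{L^q\cap L^\infty}\le Ct^{1/4-\eta},\qquad \|J-1-\dv\Xi\|_{L^q\cap L^\infty}\le Ct^{1/2-2\eta}.
\]
With \eqref{V} and \eqref{Z2}, this gives $\|\mathcal R\|_{L^p}\le Ct^{1/4-3\eta}$. If $a_0\in L^2$, the same bound holds in $L^{3/2}$, by H\"older's inequality with two factors in $L^3$.

\smallskip
$\bullet$ {\bf The estimate of $Z$.} We use the equation
\begin{equation}\label{Z3}
\rho_0Z(t)=\int_0^t\big(\cA Z+\dv F(v)-\nabla P(\rho_0)\big)\,d\tau .
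\end{equation}
By \eqref{Z1}, $\|\rho_0Z\|_{B^{-1}_{p,\infty}}\le Ct^{1/2-2\eta}$. Interpolation with \eqref{Z2} gives
\[
\|\rho_0Z\|_{B^{-d/p}_{p,\infty}}\le Ct^{d/(2p)-2\eta}.
\]
By Lemma \ref{lem:prod}, $Z$ and $a_0Z$ obey the same bound. Since $p>2d$, we have $B^{-d/p}_{p,\infty}\hookrightarrow B^s_{p,1}$, and the first assertion follows from \eqref{split}.

If $a_0\in L^2$, then $\|a_0Z\|_{L^{3/2}}\le Ct^{-2\eta}$. So \eqref{low} gives
\[
\|a_0Z\|_{\dot B^s_{p,1}}\le Ct^{d/(8p)-2\eta}\longrightarrow0 .
\]
The integrand in \eqref{Z3} belongs to $L^1_T\dot B^s_{p,1}$, so $\rho_0Z\to0$ in $\dot B^s_{p,1}$ too. Hence $Z=\rho_0Z-a_0Z\to0$ in that space.
\end{proof}

\subsection{The choice of the waves}
For an integer $A\ge1$, let $\cK_A$ be the set of $C^1$ vector fields $\psi$ supported in $B(0,A)$ with $\|\psi\|_{C^1}\le A$. Put
\[
g_N(t)=e^{-\mu N^2t}-e^{-(\mu+\nu)N^2t}.
\]

\begin{Proposition}\label{prop:wave}
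For each $A$ there is a constant $C_A$ with the following property. If $\psi\in\cK_A$, $\|m\|_Y\le A$ and $N\ge4$, there is $w\in C_c^\infty$ such that
\[
\|w\|_Y+\sup_{0<t\le1}\big\|\Phi(m+w)(t)-\Phi(m)(t)-g_N(t)\psi\big\|_{\dot B^s_{p,1}}\le C_AN^{-\eta}.
\]
\end{Proposition}

The proof occupies this subsection and the next two. Constants may depend on $A$ and $\rho_0$, but not on $N$, $\psi$, $m$ or the signs chosen below.

Let $\ell=N^{\eta-1}$. Since $-s\ge1/2+20\eta$ and $\eta\le1/40$,
\begin{equation}\label{ell}
\ell^{-s}\le N^{-1/2-19\eta}.
\end{equation}
Consider the cubes $Q=x_Q+[0,\ell)^d$, $x_Q\in\ell\mathbb Z^d$, that meet $B(0,A)$. Fix $\chi\in C_c^\infty((0,1)^d)$ with $\int\chi^2=1$, and let $\chi_Q=\chi((\cdot-x_Q)/\ell)$. Let $\rho_Q$ be the mean of $\rho_0$ on $Q$, let $\psi_Q=\psi(x_Q)$, and let $\omega_Q$ be a unit vector orthogonal to $\psi_Q$. Define the phase
\[
\phi_Q(x)=N\rho_Q^{1/2}\,\omega_Q\cdot x .
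\]
Given signs $\varepsilon_Q=\pm1$, we set
\begin{gather*}
U(t)=N^{1/2}\sum_Q\varepsilon_Q\chi_Q\Big(2\nu\rho_Q^{-1/2}e^{-\nu N^2t}\omega_Q\sin\phi_Q+e^{-\mu N^2t}\psi_Q\cos\phi_Q\Big),\\
w=-N^{-2}\Delta U(0).
\end{gather*}
For $1<q<\infty$,
\begin{equation}\label{w}
\|w\|_{W^{k,q}}\le CN^{1/2+k},\qquad k=-2,0,1 .
\end{equation}
By interpolation, $\|w\|_Y\le CN^{-\eta}$. Next,
\begin{equation}\label{expand}
\Phi(m+w)-\Phi(m)=V_w\dv\Xi_w+\cL(t)w,
\end{equation}
where
\[
\cL(t)f=(1+\dv\Xi_m)S(t)f+V_m\dv\int_0^tS(\tau)f\,d\tau .
\]

\subsection{The estimate of $V_w\dv\Xi_w$}
We show that, for every choice of signs,
\begin{equation}\label{quad}
\sup_{0<t\le1}\|V_w\dv\Xi_w-g_N\psi\|_{\dot B^s_{p,1}}\le CN^{-\eta}.
\end{equation}

$\bullet$ {\bf Comparison of $V_w$ with $U$.} The expression in parentheses in the definition of $U$ solves $\rho_Q\p_tf=\cA f$ exactly. A derivative falling on $\chi_Q$ costs $N^{1-\eta}$ instead of $N$. Hence, on $Q$ and with $c=\min(\mu,\nu)$,
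\[
|w-\rho_QU(0)|\le CN^{1/2-\eta},\qquad |\rho_Q\p_tU-\cA U|\le CN^{5/2-\eta}e^{-cN^2t}.
\]
Since $a_0\in\dot B^{d/(2p)}_{2p,\infty}$, we have $\|a_0(\cdot+h)-a_0\|_{L^{2p}}\le C|h|^{d/(2p)}$. Averaging over $|h|\le\sqrt d\,\ell$ gives
\[
\Big\|\sum_Q\mathbf 1_Q(\rho_0-\rho_Q)\Big\|_{L^{2p}}\le C\ell^{d/(2p)}\le CN^{-\eta}.
\]
All these functions are supported in a fixed ball. Thus, for $q=3$ and $q=2p$,
\[
\|w-\rho_0U(0)\|_{L^q}+\|\rho_0\p_tU-\cA U\|_{L^1(0,1;L^q)}\le CN^{1/2-\eta}.
\]
The difference $\widetilde U=V_w-U$ equals $S(t)(w-\rho_0U(0))-S*(\rho_0\p_tU-\cA U)$. By \eqref{S},
\[
\|\widetilde U(t)\|_{L^q}+t^{-1/2}\Big\|\int_0^t\dv\widetilde U\,d\tau\Big\|_{L^q}\le CN^{1/2-\eta}.
\]
Moreover, \eqref{S} and \eqref{w} imply
\[
\|\dv\Xi_w(t)\|_{L^q}\le CN^{1/2}\int_0^\infty\frac{\tau^{-1/2}\,d\tau}{1+N^2\tau}\le CN^{-1/2},
\]
and $\|U(t)\|_{L^q}\le CN^{1/2}e^{-cN^2t}\le CN^{-1/2}t^{-1/2}$. By H\"older's inequality, the function
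\[
V_w\dv\Xi_w-U\int_0^t\dv U\,d\tau=\widetilde U\dv\Xi_w+U\int_0^t\dv\widetilde U\,d\tau
\]
is $O(N^{-\eta})$ in $L^{3/2}\cap L^p$, and therefore in $\dot B^s_{p,1}$.

\smallskip
$\bullet$ {\bf The main term.} Since $\omega_Q\cdot\psi_Q=0$, we have on $Q$
\[
\int_0^t\dv U\,d\tau=2N^{-1/2}\varepsilon_Q\chi_Q(1-e^{-\nu N^2t})\cos\phi_Q+O(N^{-1/2-\eta}).
\]
Multiplying by $U$, we obtain
\begin{align*}
U\int_0^t\dv U\,d\tau={}&g_N(t)\psi_Q\chi_Q^2(1+\cos2\phi_Q)\\
&+2\nu\rho_Q^{-1/2}e^{-\nu N^2t}(1-e^{-\nu N^2t})\,\omega_Q\chi_Q^2\sin2\phi_Q+O(N^{-\eta}).
\end{align*}
The mean of $\chi_Q^2$ on $Q$ is $1$. The mean of $\chi_Q^2e^{2i\phi_Q}$ is $O(N^{-\eta})$, by one integration by parts. Therefore
\[
h=U\int_0^t\dv U\,d\tau-g_N\psi
\]
is bounded, is supported in the union of the cubes, and has mean $O(N^{-\eta})$ on each of them.

Let $\bar h$ be the step function formed by these means. It is $O(N^{-\eta})$ in $L^{3/2}\cap L^p$. Poincar\'e's inequality on each cube gives
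\[
|\langle h-\bar h,\varphi\rangle|\le C\ell\|\nabla\varphi\|_{L^{p'}} .
\]
Hence $\|\dot\Delta_j(h-\bar h)\|_{L^p}\le C\min(1,2^j\ell)$. As $-1<s<0$, we get $\|h-\bar h\|_{\dot B^s_{p,1}}\le C\ell^{-s}$. In view of \eqref{ell}, this proves \eqref{quad}.

\subsection{The estimate of $\cL(t)w$}
We now take the signs $\varepsilon_Q$ to be independent and uniformly distributed.

\begin{Lemma}\label{lem:random}
Let $f_Q$ be supported in $Q$ with $|f_Q|\le1$, and let $f=\sum_Q\varepsilon_Qf_Q$. If a linear operator $\mathcal T$, independent of the signs, has norm at most $1$ on $L^{3/2}$ and on $L^p$, then
\[
\mathbb E\|\mathcal Tf\|_{\dot B^s_{p,1}}\le C\ell^{-s}|\log\ell| .
\]
\end{Lemma}

\begin{proof}
For every choice of signs, $\|\dot\Delta_j\mathcal Tf\|_{L^p}\le C\min(1,2^{j(2d/3-d/p)})$. So the blocks with $2^j>\ell^{-1}$ or $2^j<\ell^3$ contribute at most $C\ell^{-s}$.

For the other blocks, let $G_j=(\sum_Q|\dot\Delta_j\mathcal Tf_Q|^2)^{1/2}$. By interpolation $\mathcal T$ is bounded on $L^2$, so
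\[
\|G_j\|_{L^2}^2\le C\sum_Q\|f_Q\|_{L^2}^2\le C .
\]
If $\sum c_Q^2\le1$, Bernstein's inequality and the disjointness of the cubes give
\[
\Big\|\sum_Qc_Q\dot\Delta_j\mathcal Tf_Q\Big\|_{L^\infty}\le C2^{jd/2}\Big\|\sum_Qc_Qf_Q\Big\|_{L^2}\le C(2^j\ell)^{d/2}.
\]
Taking the supremum over $(c_Q)$ in each component, we get $\|G_j\|_{L^\infty}\le C(2^j\ell)^{d/2}$. By Khintchine's and H\"older's inequalities,
\[
\mathbb E\|\dot\Delta_j\mathcal Tf\|_{L^p}\le C\|G_j\|_{L^p}\le C(2^j\ell)^{d/2-d/p}\le C(2^j\ell)^{-s}.
\]
The last step uses $2^j\ell\le1$ and $d\ge2$. Each of the $O(|\log\ell|)$ remaining blocks thus contributes at most $C\ell^{-s}$.
\end{proof}

By \eqref{S} and \eqref{V} with $q=\infty$, the operators $\cL(t)$ and $t\p_t\cL(t)$ are bounded on $L^{3/2}$ and $L^p$, uniformly for $0<t\le1$. Moreover $w=\sum\varepsilon_Qw_Q$, where $w_Q$ is supported in $Q$ and $|w_Q|\le CN^{1/2}$. Let $t_*=N^{-4/\eta}$. Lemma \ref{lem:random} and \eqref{ell} give
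\begin{align*}
\mathbb E\sup_{t_*\le t\le1}\|\cL(t)w\|_{\dot B^s_{p,1}}
&\le\mathbb E\|\cL(1)w\|_{\dot B^s_{p,1}}+\int_{t_*}^1\mathbb E\|\p_t\cL(t)w\|_{\dot B^s_{p,1}}\,dt\\
&\le CN^{1/2}\ell^{-s}(\log N)^2\le CN^{-\eta}.
\end{align*}
Fix signs for which the supremum does not exceed its mean. For $t\le t_*$, we get from \eqref{S}, \eqref{V}, \eqref{zero} and \eqref{w} that
\[
\|\cL(t)w-w/\rho_0\|_{L^{3/2}\cap L^p}\le Ct^{1/4-\eta}N^{1/2}+Ct^{\eta/2}N^{3/2}\le CN^{-1/2}.
\]
Comparing the times $t$ and $t_*$, we conclude that
\[
\sup_{0<t\le1}\|\cL(t)w\|_{\dot B^s_{p,1}}\le CN^{-\eta}.
\]
Together with \eqref{expand} and \eqref{quad}, this proves Proposition \ref{prop:wave}. \qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $\mathbb B=\dot B^s_{p,1}$ if $u_0\in\dot B^s_{p,1}$ and $a_0\in L^2$, and let $\mathbb B=B^s_{p,1}$ otherwise.

\smallskip
{\bf Step 1.} The choice of the initial momentum. Let $m_*\in C_c^\infty$ and $0<\epsilon\le1$. We construct $m_0\in Y$ such that
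\begin{equation}\label{goal}
\|m_0-m_*\|_Y\le\epsilon,\qquad \Phi(m_0)(t)\to u_0\ \text{ in }\mathbb B\text{ as }t\to0 .
\end{equation}
Let $N_k=(1+\nu/\mu)^{k/2}$, so that
\begin{equation}\label{tele}
g_{N_k}(t)=e^{-\mu N_k^2t}-e^{-\mu N_{k+1}^2t}\ge0 .
\end{equation}
Choose integers $A_k\to\infty$ so slowly that $C_{A_k}\le N_k^{\eta/2}$ for large $k$. Take $K$ so large that this holds for $k\ge K$, together with
\[
N_k\ge4,\qquad A_k\ge\|m_*\|_Y+1,\qquad \sum_{k\ge K}N_k^{-\eta/2}\le\epsilon .
\]
Set $m^{K-1}=m_*$. Given $m^{k-1}\in C_c^\infty$, put $f_k=u_0-m^{k-1}/\rho_0$ and choose $\psi_k\in\cK_{A_k}$ with
\begin{equation}\label{best}
\|f_k-\psi_k\|_{\mathbb B}\le\operatorname{dist}_{\mathbb B}(f_k,\cK_{A_k})+1/k .
\end{equation}
Proposition \ref{prop:wave}, applied to $(\psi_k,m^{k-1},N_k)$, provides $w_k$. Let $m^k=m^{k-1}+w_k$. Then
\begin{gather*}
\Phi(m^k)=\Phi(m^{k-1})+g_{N_k}\psi_k+e_k,\\
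\|w_k\|_Y+\sup_{0<t\le1}\|e_k(t)\|_{\dot B^s_{p,1}}\le N_k^{-\eta/2}.
\end{gather*}
In particular $\|m^k\|_Y\le\|m_*\|_Y+1$, so the induction continues. The sequence $m^k$ converges in $Y$ to some $m_0$ with $\|m_0-m_*\|_Y\le\epsilon$.

\smallskip
{\bf Step 2.} The limit of $\Phi(m_0)$. For fixed $t>0$, the continuity of $\Phi$ gives
\begin{equation}\label{sum}
\Phi(m_0)(t)=\Phi(m_*)(t)+\sum_{k\ge K}e_k(t)+\sum_{k\ge K}g_{N_k}(t)\psi_k .
\end{equation}
Since each $m^k$ is smooth and $g_{N_k}(0)=0$, we have $e_k(t)\to w_k/\rho_0$ in $\dot B^s_{p,1}$ as $t\to0$. Hence $\|w_k/\rho_0\|_{\dot B^s_{p,1}}\le N_k^{-\eta/2}$, and $m^k/\rho_0$ converges in $\dot B^s_{p,1}$ to some $b$. By dominated convergence, the sum of the first two terms in \eqref{sum} tends to $b$ as $t\to0$.

Now $f_k\to u_0-b$ in $\mathbb B$, and the sets $\cK_A$ increase to a dense subset of $\mathbb B$. So \eqref{best} shows that $\psi_k\to u_0-b$ in $\mathbb B$. By \eqref{tele}, the weights $g_{N_k}(t)$ are nonnegative, each tends to $0$ as $t\to0$, and their sum $e^{-\mu N_K^2t}$ tends to $1$. The last term in \eqref{sum} therefore tends to $u_0-b$. This proves \eqref{goal}.

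\smallskip
{\bf Step 3.} The completion of the proof. Let $m_0\in Y$ satisfy the second condition in \eqref{goal}, and let $(\rho,u)\in\cG_p(T)$ be the solution with initial density $\rho_0$ and initial momentum $m_0$. By Proposition \ref{prop:trace}, $Jv\to u_0$ in $\mathbb B$ as $t\to0$. Since $u=X_\#(Jv)$ and $X(t)$ tends to the identity in $C^1$, Lemma \ref{lem:flow} gives $u(t)\to u_0$ in $\mathbb B$. Lemma \ref{lem:pos}, with $\sigma=\eta$, gives continuity for $t>0$. Thus $(\rho,u)\in\Sigma(T)$, and $(\rho,u)\in\dot E_p(T)$ when $\mathbb B=\dot B^s_{p,1}$.

By Step 1, these momenta $m_0$ are dense in $B^s_{p,1}$. Let $(\rho^*,u^*)$ be as in (ii). By Theorem \ref{thm:cons}, the solutions whose initial momenta are close to $(\rho^*u^*)(0)$ exist on $[0,T]$ and are close to $(\rho^*,u^*)$. This proves (ii). Different momenta give different solutions, so (i) follows by taking for $(\rho^*,u^*)$ any local solution.

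To prove (iii), apply (i) to an initial velocity whose norm in $B^s_{p,1}$ exceeds $2/\delta$. We obtain $T<\delta$ and a solution with $\|u^*(t)\|_{B^s_{p,1}}>2/\delta$ on $[0,T]$. By (ii), $u^*$ is a limit in $L^1_TB^s_{p,1}$ of velocities issued from $u_0$. One of them has norm larger than $1/\delta$ at some time in $(0,T)$. \qed

\section{Non-existence at the endpoint and for heat-conductive flows}

\subsection{A category argument}

\begin{Lemma}\label{lem:Baire}
Let $\mathcal X$ be a Banach space and $\mathcal Y$ a nonhomogeneous Besov space. Let $\mathcal Q:\mathcal X\to\mathcal S'$ be the sum of a continuous affine map and of $\mathcal B(x,x)$, where $\mathcal B$ is continuous, symmetric and bilinear. If $\{x:\mathcal Q(x)\in\mathcal Y\}$ is not meager, then $\mathcal B$ is bounded from $\mathcal X\times\mathcal X$ to $\mathcal Y$.
\end{Lemma}

\begin{proof}
The sets $\{\|\mathcal Q(x)\|_{\mathcal Y}\le n\}$ are closed by the Fatou property. One of them contains a ball, with center $x_0$ say. Now use
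\[
2\mathcal B(x,y)=\mathcal Q(x_0+x+y)-\mathcal Q(x_0+x)-\mathcal Q(x_0+y)+\mathcal Q(x_0).\qedhere
\]
\end{proof}

If $f$ is a Schwartz function with compactly supported Fourier transform, then for large $N$
\begin{equation}\label{osc}
\|f\cos(Nx_1)\|_{\dot B^\sigma_{q,1}}\le CN^\sigma\|f\|_{L^q},
\end{equation}
with $C$ independent of $f$. Below, $f$ and $g$ are such functions and $\mathbf e$ is a unit vector.

\subsection{Proof of Theorem \ref{thm:end}}
Let $d<p\le2d$, and let $(\rho,u)\in E_p(T)$ be a solution. Then $B^s_{p,1}\hookrightarrow B^{-d/p}_{p,\infty}$. By Lemma \ref{lem:prod}, the product $\rho(t)u(t)$ is continuous on $[0,T]$ with values in $B^{-d/p}_{p,\infty}$. The initial momentum is therefore $\rho_0u_0$. Theorem \ref{thm:cons} gives uniqueness, and also shows that $a_0u_0\in B^s_{p,1}$.

Now let $p=2d$, and suppose that the solvable data do not form a meager set. By Lemma \ref{lem:Baire}, the product is bounded from $\dot B^{1/2}_{2d,1}\times\dot B^{-1/2}_{2d,1}$ to $B^{-1/2}_{2d,1}$. Take
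\[
a_0=N^{-1/2}f\cos(Nx_1),\qquad u_0=N^{1/2}g\cos(Nx_1)\mathbf e,
\]
and let $N\to\infty$. By \eqref{osc} and the Fatou property,
\[
\|fg\|_{B^{-1/2}_{2d,1}}\le C\|f\|_{L^{2d}}\|g\|_{L^{2d}} .
\]
By density this holds for all $f,g\in L^{2d}$. Hence $L^d\hookrightarrow B^{-1/2}_{2d,1}\hookrightarrow B^{-1}_{\infty,1}$, which implies $W^{1,d}\hookrightarrow L^\infty$. This is false for $d\ge2$. \qed

\subsection{Proof of Theorem \ref{thm:heat}}

$\bullet$ {\bf The case $p=d$.} By interpolation, a solution has
\[
u\in L^2_T\dot B^1_{d,1}\cap L^3_T\dot B^{2/3}_{d,1},\qquad Du,\ \theta\in L^2_T\dot B^0_{d,1}.
\]
We use the product law from \cite[Chapter 2]{BCD},
\[
\dot B^{\sigma_1}_{d,1}\cdot\dot B^{\sigma_2}_{d,1}\subset\dot B^{\sigma_1+\sigma_2-1}_{d,1},\qquad \sigma_1,\sigma_2\le1,\quad\sigma_1+\sigma_2>0 .
\]
It shows that $\rho\theta u$, $\rho|u|^2u$ and $\mathbb T(Du)u$ belong to $L^1_T\dot B^0_{d,1}$, as does $\nabla\theta$. By \eqref{energy}, $\p_t\cE\in L^1_T\dot B^{-1}_{d,1}$. Since $\cE\in L^2_TL^d$, we get $\cE\in C([0,T];B^{-1}_{d,1})$.

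On the other hand, $\rho\theta$ is continuous in $B^{-1}_{d,\infty}$ by Lemma \ref{lem:prod}, and $\rho|u|^2$ is continuous in $L^{d/2}$. Hence
\[
c_V\rho_0\theta_0+\tfrac12\rho_0|u_0|^2\in B^{-1}_{d,1}.
\]
Suppose that this holds for a non-meager set of $u_0\in\dot B^0_{d,1}$. Apply Lemma \ref{lem:Baire} and \eqref{osc} to $f\cos(Nx_1)\mathbf e$ and $g\cos(Nx_1)\mathbf e$. As before, we obtain
\[
\|\rho_0fg\|_{B^{-1}_{d,1}}\le C\|f\|_{L^d}\|g\|_{L^d}.
\]
Thus $L^{d/2}\hookrightarrow B^{-1}_{d,1}\hookrightarrow B^{-2}_{\infty,1}$, and $W^{2,d/2}\hookrightarrow L^\infty$. This is false for $d\ge3$.

\smallskip
$\bullet$ {\bf The case $p>d$.} Suppose $\theta\ge-c$, and put $\widetilde\cE=\cE+c_Vc\rho\ge0$. By conservation of mass, $\widetilde\cE$ also satisfies the balance law in \eqref{energy}. Since $\rho$ is bounded above and below,
\[
|P|+|\theta|+|u|+|u|^2\le C(1+\widetilde\cE).
\]
All the fluxes belong to $L^1_{\rm loc}((0,T];L^\infty)$. We may therefore test the balance law against $\varphi(x)=\exp(-\sqrt{1+|x|^2})$, which satisfies $|\nabla\varphi|+|\Delta\varphi|\le C\varphi$. For $I(t)=\int(1+\widetilde\cE)\varphi\,dx$ this gives
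\[
|I'(t)|\le C\big(1+\|u(t)\|_{W^{1,\infty}}\big)I(t).
\]
We have $u\in L^1_TW^{1,\infty}$. Gronwall's lemma, applied backward in time, shows that $I$ stays bounded as $t\to0$. Hence $u_0\in L^2_{\rm loc}$.

The sets $\{u_0\in\dot B^s_{p,1}:\|u_0\|_{L^2(B(0,1))}\le n\}$ are closed. They have empty interior, because $f\cos(Nx_1)\mathbf e$ tends to $0$ in $\dot B^s_{p,1}$ by \eqref{osc}, while its norm in $L^2(B(0,1))$ tends to $2^{-1/2}\|f\|_{L^2(B(0,1))}$, which is arbitrary. So $\dot B^s_{p,1}\cap L^2_{\rm loc}$ is meager in $\dot B^s_{p,1}$. \qed

\end{document}
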